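# A short proof of the Baldwin–Shelah theorem on generic automorphisms

Claude

*Autonomous unpublished manuscript*

**Abstract.** Baldwin and Shelah showed that a stable theory with an automorphism has a model companion exactly when it has no "obstructions". We prove this from the definition of stability, compactness and Ramsey's theorem. The proof uses no ranks, no definability of types and nothing about the finite cover property. One clause in the arXiv definition of obstruction needs a one-symbol correction, which we show to be necessary.

## 1. Introduction

Let $T$ be a complete stable theory with infinite models and quantifier elimination, in a countable relational language $L$. Let $T_\sigma$ be the theory of pairs $(M,\sigma)$ with $M\models T$ and $\sigma\in\operatorname{Aut}(M)$. Obstructions are defined in §2.

**Theorem 1** (Baldwin–Shelah [1, Theorem 4.7]). *$T_\sigma$ has a model companion if and only if it has no obstructions.*

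**Previous work.** The proof in [1] splits according to whether $T$ has the finite cover property (fcp). With the fcp, it uses Shelah's characterization of the fcp by equivalence relations, and the Winkler–Kudaibergenov theorem that there is then no model companion (see [5]). Without the fcp, it uses local ranks, Shelah's theorems on consistency of averages and on extending finite indiscernible sets [7, Chapter II], and an ultraproduct of obstructions.

Pillay reworked the argument in an unpublished note [6], the only other proof I know of. As I recall it, that treatment also uses the absence of the fcp, together with local types. I have not had access to the note or to the journal version of [1], and all references to [1] are to the arXiv text. For related results, see Hils's geometric sufficient condition [3] and Hasson and Hrushovski's treatment of the strongly minimal case [2].

**What is new.** The proof in §3 has no case division and uses none of the tools just listed. Both directions come from one observation. Over a countable $(M,\sigma)$, a formula $\psi(x,\sigma x)$ has a solution in an extension exactly when $\psi(x,y)$ has a sequence of solutions $(b_i,c_i)$ in $M$ such that $\sigma b_i$ and $c_i$ eventually agree on each formula.

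Ramsey's theorem turns such a sequence into the finite sequences of Baldwin and Shelah, and compactness goes back. We never need the average of a finite sequence to be consistent, which is why the fcp disappears.

The shape of the axioms, the partial type in Lemma 3 and the idea of the compactness step are from [1]. Lemma 2 is due to Shelah. All of these are proved here.

**A correction.** Clause (4) of [1, Definition 3.3] is printed with a variable $x'$ in its conclusion where $\sigma x$ is needed. The version with $\sigma$ is the one in the motivating example [1, §1, item 5]. It is also the one that the last steps of [1, Lemmas 4.3 and 4.4] require, and we adopt it. In §4 we settle the literal reading as well: "only if" remains true, and "if" is false.

## 2. Obstructions

The letters $\Delta,\Delta_1,\dots$ denote finite sets of $L$-formulas closed under negation. An *instance* of $\Delta$ is obtained from a member of $\Delta$ by substituting variables or parameters for its free variables. A sequence of tuples is *$\Delta$-indiscernible over $a$* if its increasing subsequences of any given finite length satisfy the same instances of $\Delta$ with parameters from $a$.

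Fix $n\ge1$, and let $w=(x,x',y)$ be a triple of $n$-tuples of variables. We mostly suppress $n$ from the notation. The definition of obstruction depends on a choice of finite sets $F(\Delta)\supseteq\Delta$ and positive integers $f(\Delta)$ with the following property.

> **(M)** Along an $F(\Delta)$-indiscernible sequence of $3n$-tuples, each instance $\varphi(w)$ of $\Delta$ takes one of the two truth values fewer than $f(\Delta)/2$ times.

Baldwin and Shelah ask more of $F$ and $f$. Our proof works for every choice satisfying (M), and so in particular for theirs. Stability enters only through the next lemma.

**Lemma 2.** *Such $F$ and $f$ exist.*

*Proof.* The instances in question have the form $\varphi(w,d)$, for finitely many formulas $\varphi(w,v)$. By stability there is $N$ such that none of these formulas admits $(e_i,d_i)_{i<N}$ with $\varphi(e_i,d_j)\Leftrightarrow i\le j$. Put $f(\Delta)=4N$. Let $F(\Delta)$ contain $\Delta$ and, for $j<N$, the formulas
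$$\theta_{\varphi,j}(w_0,\dots,w_{N-1}):\quad \exists v\Big(\bigwedge_{i\le j}\varphi(w_i,v)\wedge\bigwedge_{j<i<N}\neg\varphi(w_i,v)\Big).$$

Suppose $\varphi(w,d)$ takes each value at least $2N$ times. After negating $\varphi$ if necessary, some $N$ terms that satisfy it precede $N$ terms that do not. Sliding a window of length $N$ along these $2N$ terms shows that each $\theta_{\varphi,j}$ holds of some increasing $N$-tuple. By indiscernibility they all hold of the first $N$ terms, contrary to the choice of $N$. ∎

Property (M) has two immediate consequences.

* **(M1)** On an $F(\Delta)$-indiscernible sequence of length at least $f(\Delta)$, each instance of $\Delta$ has a majority value. This value is the same on every subsequence of length at least $f(\Delta)$. On an infinite sequence it is the eventual value.
* **(M2)** Every $\Delta$ has finite supersets $\Delta'$ with $f(\Delta')$ arbitrarily large. Indeed, add the formula $u=v_1\vee\dots\vee u=v_N$, and apply (M) to an infinite indiscernible sequence with distinct first coordinates. This gives $f(\Delta')>2N$.

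**Definition** ([1, 3.1, 3.3, 3.5]). Let $(M,\sigma)\models T_\sigma$ and let $a$ be a finite tuple from $M$. A *$\Delta$-sequence over $a$* is a sequence $(e_i)_{i\le k}$ of triples $e_i=(b_i,\sigma b_i,c_i)$ of $n$-tuples from $M$ such that:

1. it is $F(\Delta)$-indiscernible over $a$;
2. $k\ge f(\Delta)$;
3. $(\sigma b_i)_{i<k}$ and $(c_i)_{i<k}$ have the same $\Delta$-average over $M$. That is, each instance of $\Delta$ in $n$ variables, with parameters in $M$, has the same majority value on both.

Now let $\Delta_1\subseteq\Delta_2$. Let $m(\Delta_1)$ be the least integer $\ge 3n$ that bounds the number of free variables of each member of $\Delta_1$. Consider a $\Delta_2$-sequence over $a$, where $|a|\le m(\Delta_1)$. Let $\tau(w)$ be the formula saying:

> some subsequence of $(e_i)_{i<k}$ of length $f(\Delta_1)$, followed by $w$, is $\Delta_1$-indiscernible over $a$.

For a finite set $A\subseteq M$ containing $a$, the sequence is a *$(\sigma,\Delta_1,\Delta_2,\Delta_3,n)$-obstruction over $A$* if:

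4. for each solution $(x,x',y)$ of $\tau$ in $M$, some instance $\varphi$ of $\Delta_3$ with parameters from $A,e_0,\dots,e_{k-1}$ satisfies $\varphi(\sigma x)\wedge\neg\varphi(y)$.

Finally, $T_\sigma$ *has no obstructions* if for all $\Delta_1$ and $n$ there is $\Delta_2\supseteq\Delta_1$ such that no $(\sigma,\Delta_1,\Delta_2,\Delta_3,n)$-obstruction exists, for any $(M,\sigma)$, $\Delta_3$ and $A$.

For fixed $k\ge f(\Delta)$ and fixed $|a|$, conditions (1)–(3) are expressed by a single $L$-formula in $a,e_0,\dots,e_k$.

## 3. Proof of Theorem 1

Let $(M,\sigma)\models T_\sigma$. Call an $L(M)$-formula $\psi(x,y)$ *solvable* if $\psi(x,\sigma x)$ has a solution in some model of $T_\sigma$ extending $(M,\sigma)$. By quantifier elimination, every such extension is elementary for $L$.

We use the basic facts about model companions [4, Chapter 8]. Since $T_\sigma$ is an $\forall\exists$ theory, each of its models extends to an existentially closed (e.c.) one. A theory is a model companion of $T_\sigma$ exactly when it axiomatizes the e.c. models.

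Moreover, $(M,\sigma)$ is e.c. if and only if it satisfies $\exists x\,\psi(x,\sigma x)$ for every solvable $\psi$. Indeed, an existential sentence over $M$ has the form $\exists u\,\theta(u,\sigma u,\dots,\sigma^l u)$ with $\theta\in L(M)$. It is equivalent to $\exists x\,\psi(x,\sigma x)$, where $\psi$ is $\theta(x_0,\dots,x_l)\wedge\bigwedge_{j<l}y_j=x_{j+1}$.

**Lemma 3.** *A formula $\psi(x,y)$ is solvable if and only if, for every finite set $\Phi$ of $L(M)$-formulas, there are $b,c$ in $M$ such that $\psi(b,c)$ holds and $\sigma b$ and $c$ agree on $\Phi$.*

*Proof.* Since $\varphi(b,d)\Leftrightarrow\varphi(\sigma b,\sigma d)$, the condition says that
$$\Gamma(x,y)=\{\psi(x,y)\}\cup\{\varphi(x,d)\leftrightarrow\varphi(y,\sigma d):\varphi\in L,\ d\text{ in }M\}$$
is finitely satisfiable in $M$. If $\psi(b,\sigma b)$ holds in an extension, then $(b,\sigma b)$ realizes $\Gamma$. Conversely, let $(b,c)$ realize $\Gamma$ in an elementary extension of $M$. Then $\sigma\cup\{b\mapsto c\}$ is an elementary map, so it extends to an automorphism of a further elementary extension. ∎

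By Lemma 3, clause (4) holds for some $\Delta_3$ and $A$ exactly when $\exists x'\,\tau(x,x',y)$ is not solvable. So having no obstructions means:

> **(∗)** For all $\Delta_1$ and $n$ there is $\Delta_2\supseteq\Delta_1$ such that $\exists x'\,\tau$ is solvable for every $\Delta_2$-sequence, in any model of $T_\sigma$, over a tuple of length at most $m(\Delta_1)$.

### (∗) implies that there is a model companion

Let $\psi(x,y,z)$ be an $L$-formula, where $|x|=|y|=n$ and $z$ lists the other free variables. Put $\Delta_1=\{\psi,\neg\psi\}$, take $\Delta_2$ from (∗), and put $k=f(\Delta_2)$. Let $\mathrm{Ax}_\psi$ be the following first-order sentence:

> For all $a$: if there is a $\Delta_2$-sequence $(e_i)_{i\le k}$ over $a$ with $\psi(b_i,c_i,a)$ for all $i$, then $\exists x\,\psi(x,\sigma x,a)$.

We show that $T_\sigma$ and these sentences axiomatize the e.c. models.

For a sequence as in $\mathrm{Ax}_\psi$, the formula $\psi(x,y,a)$ holds of every term, so $\tau$ implies it. By (∗) it is solvable. Hence every e.c. model satisfies $\mathrm{Ax}_\psi$.

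Conversely, let $(M,\sigma)\models T_\sigma$ satisfy the axioms, and let $\psi(x,y,a)$ be solvable. We must solve $\psi(x,\sigma x,a)$ in $M$. Passing to an elementary substructure of $(M,\sigma)$ containing $a$, we may assume that $M$ is countable.

List the $L(M)$-formulas in $n$ variables as $\varphi_0,\varphi_1,\dots$. By Lemma 3, choose $b_i,c_i$ in $M$ such that $\psi(b_i,c_i,a)$ holds and $\sigma b_i$ and $c_i$ agree on $\varphi_0,\dots,\varphi_i$. By Ramsey's theorem, an infinite subsequence of the triples $(b_i,\sigma b_i,c_i)$ is $F(\Delta_2)$-indiscernible over $a$.

Along this subsequence, $\sigma b_i$ and $c_i$ eventually agree on each formula. So by (M1) its first $k+1$ terms form a $\Delta_2$-sequence over $a$, and $\mathrm{Ax}_\psi$ gives the solution.

### A model companion implies (∗)

Let $T^*$ be the model companion. Fix $\Delta_1$, $n$ and a length $\ell\le m(\Delta_1)$, and put $r=f(\Delta_1)$. Add tuples of constants $a$, of length $\ell$, and $b_i,c_i$ for $i<\omega$. Write $e_i=(b_i,\sigma b_i,c_i)$.

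Let $C_\Delta$ say that $(e_i)_{i\le f(\Delta)}$ is a $\Delta$-sequence over $a$. Let $\psi(x,y)$ be
$$\exists x'\,\big[\,e_0,\dots,e_{r-1},(x,x',y)\text{ is }\Delta_1\text{-indiscernible over }a\,\big].$$
We claim that
$$T^*\cup\{C_\Delta:\Delta\text{ finite}\}\ \vdash\ \exists x\,\psi(x,\sigma x).\tag{†}$$

Let $(M,\sigma)$ be a model of the left side. By (M2), the whole sequence $(e_i)_{i<\omega}$ is $L$-indiscernible over $a$. In particular $\psi(b_i,c_i)$ holds for all $i\ge r$. Each $L(M)$-formula is an instance of some $\Delta$, so by $C_\Delta$ and (M1) it has the same eventual value on $(\sigma b_i)$ and on $(c_i)$. By Lemma 3, $\psi$ is solvable. Since $(M,\sigma)$ is e.c., this proves (†).

By compactness, finitely many $C_\Delta$ suffice in (†). Let $\mathcal D$ be the finite collection of sets $\Delta$ that occur, for all $\ell\le m(\Delta_1)$, together with $\Delta_1$. By (M2), choose $\Delta_2$ with
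$$\Delta_2\supseteq F(\Delta)\quad\text{and}\quad f(\Delta_2)\ge f(\Delta)\qquad\text{for all }\Delta\in\mathcal D.$$

Take any $\Delta_2$-sequence over $a$, with $|a|\le m(\Delta_1)$, in any $(M,\sigma)\models T_\sigma$. By (M1) it satisfies $C_\Delta$ for all $\Delta\in\mathcal D$. These are $L$-formulas in $a$ and the $e_i$, so they remain true in a model of $T^*$ extending $(M,\sigma)$. That model therefore satisfies $\exists x\,\psi(x,\sigma x)$. Since $\psi$ implies $\exists x'\,\tau$, we have (∗). ∎

**Remark.** Countability of $L$ was used only to pass to a countable substructure. For arbitrary $L$, carry out that step in the finite sublanguage in which $\mathrm{Ax}_\psi$ is written, and list only the formulas of that sublanguage. For those formulas, the condition in Lemma 3 passes to the substructure by elementarity. So Theorem 1 holds for languages of any size.

## 4. The clause as printed

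This section is not needed for Theorem 1. Let (4°) be clause (4) with $\varphi(x')$ in place of $\varphi(\sigma x)$, as printed in [1]. Call the resulting objects *literal obstructions*.

**Proposition 4.**

(a) *If $T_\sigma$ has a model companion, then it has no literal obstructions.*

(b) *There is a superstable $T$ such that $T_\sigma$ has no literal obstructions and no model companion.*

*Proof of (a).* Repeat the last argument of §3 with three changes:

* use constants $e_i=(b_i,b_i',c_i)$;
* let $C_\Delta$ be the $L$-formula expressing (1)–(3), together with $\sigma b_i'=b_i'$ for $i\le f(\Delta)$;
* quantify $x$ instead of $x'$, obtaining a formula $\psi(x',y)$.

Then (†) follows by applying Lemma 3 to the pairs $(b_i',c_i)$. Choose $\Delta_2$ as before. Any $\Delta_2$-sequence of $(M,\sigma)$ satisfies the required $C_\Delta$ in $(M,\mathrm{id})$, so $\psi$ is solvable over $(M,\mathrm{id})$. By Lemma 3, clause (4°) fails for all $\Delta_3$ and $A$. ∎

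*Proof of (b).* Let $T$ be the theory of $(2^\omega,E_j)_{j<\omega}$, where $E_j(u,v)$ means that $u$ and $v$ agree in digits $0,\dots,j-1$. It says that $E_0$ has one class and that each $E_j$-class splits into two $E_{j+1}$-classes. This is a standard superstable theory with quantifier elimination. Any model can be extended by adding a *copy* of a point $p$, meaning a new point that is $E_j$-equivalent to $p$ for all $j$.

*There is no model companion.* Suppose $T^*$ is one. Flipping digit $j$ is an automorphism of $2^\omega$ that fixes every $E_j$-class and moves every $E_{j+1}$-class. Both properties persist in an extension to a model of $T^*$, since no new classes appear.

By compactness, $T^*$ has a model in which $\sigma$ fixes every class of every $E_j$ but fixes no point. Add a copy of any point and let $\sigma$ fix it. The result is a model of $T_\sigma$, contradicting existential closedness.

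*There are no literal obstructions.* Given $\Delta_1$ and $n$, choose $N$ such that each member of $\Delta_1$ is equivalent to a quantifier-free formula in $=,E_0,\dots,E_N$. Choose $\Delta_2\supseteq F(\Delta_1)$ containing $=$ and $E_N$, with $f(\Delta_2)\ge\max(f(\Delta_1),2^N,3)$.

Let $(e_i)_{i\le k}$ be a $\Delta_2$-sequence over $a$ in $(M,\sigma)$. By indiscernibility and the pigeonhole principle, each coordinate sequence $(e_i^t)_{i\le k}$ stays in one $E_N$-class. It is either constant or injective.

Let $S$ be the set of entries of $e_k$ in the injective coordinates. No element of $S$ occurs in $a,e_0,\dots,e_{k-1}$. Indeed, if $e_k^t$ occurs in $a$, then coordinate $t$ is constant. If $e_k^t=e_i^s$ with $i<k$, then $e_1^t=e_0^s=e_2^t$.

Fix a representative in $M$ of each $E_N$-class. For each $p\in S$, add to $M$ a separate copy $p^*$ of the representative of its class. Let $(b,b',c)$ be $e_k$ with each $p\in S$ replaced by $p^*$. This tuple satisfies the same instances of $\Delta_1$ over $a,e_0,\dots,e_{k-1}$ as $e_k$ does, so it satisfies $\tau$.

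By (3), corresponding coordinates of $(\sigma b_i)$ and $(c_i)$ are either the same constant, or both injective and in the same $E_N$-class. Hence corresponding entries of $b'$ and $c$ are either the same element of $M$ or copies of the same point. By (3) again, $\sigma b_k$ and $c_k$ have the same pattern of equalities, and therefore so do $b'$ and $c$. Quantifier elimination now gives
$$\operatorname{tp}(b'/M)=\operatorname{tp}(c/M).$$
By elementarity, $\tau$ has solutions in $M$ in which $x'$ and $y$ agree on any prescribed finite set of $L(M)$-formulas. So (4°) fails for all $\Delta_3$ and $A$. ∎

When $\sigma=\mathrm{id}$, this construction gives $b=b'$, so clause (4) fails too. By Theorem 1 the example does have obstructions. Thus the reduction to $\sigma=\mathrm{id}$ in [1, Lemma 3.7] does not carry over to the corrected definition. Our proof does not use that reduction.

## References

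1. J. T. Baldwin and S. Shelah, *Model companions of $T_\sigma$ for stable $T$*, arXiv:math/0105136. Journal version: *Model companions of $T_{\rm Aut}$ for stable $T$*, Notre Dame J. Formal Logic 42 (2001), no. 3.
2. A. Hasson and E. Hrushovski, *DMP in strongly minimal sets*, J. Symbolic Logic 72 (2007).
3. M. Hils, *Generic automorphisms and green fields*, arXiv:1003.5149.
4. W. Hodges, *Model Theory*, Cambridge University Press, 1993.
5. H. Kikyo, *Model companions of theories with an automorphism*, J. Symbolic Logic 65 (2000); arXiv:math/9809191.
6. A. Pillay, unpublished note on model companions of stable theories with an automorphism, cited at the end of [1].
7. S. Shelah, *Classification Theory and the Number of Nonisomorphic Models*, 2nd ed., North-Holland, 1990.
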